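\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\GLP}{\mathrm{Geo}_{\mathrm{LP}}}
\newcommand{\glt}{\widetilde{\mathrm{GL}}{}^+(2,\RR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
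\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\Stap}{\Stab^{\dag}(\PP^2)}
\newcommand{\Stag}{\Stab^{\Geo}(\PP^2)}

\title[Contracting $\Stab^\dag(\PP^2)$ along $\gldim$]
{Contracting the space of stability conditions on the projective plane along the global dimension function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan, Li, Liu and Qiu on the global dimension function of the principal component $\mathrm{Stab}^{\dag}(\mathbb{P}^2)$: its range is $[2,\infty)$, its sublevel sets deformation retract onto $\mathrm{gldim}^{-1}(2)$, and this locus is a contractible subset of the closure of the geometric chamber. The retraction is given by one formula, and it multiplies $\mathrm{gldim}-2$ by $1-t$ at time $t$.

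\vskip .3cm
\noindent{\it Key words.} Bridgeland stability conditions, Global dimension function, Exceptional bundles, Deformation retraction.

\vskip .3cm
\noindent{\it 2020 Mathematics Subject Classification.} 14F08 (18G80).
\end{abstract}
\maketitle

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Stability conditions}
Bridgeland \cite{Bri07} attached to a triangulated category $\D$ a complex manifold $\Stab(\D)$. Its points are pairs $\sigma=(Z,\cP)$ of a central charge and a slicing, and $Z$ serves as a local coordinate. All stability conditions below are numerical and have the support property. The varieties whose principal component $\Stab^\dag$ is known to be contractible include:
\begin{itemize}
\item curves \cite{Oka06,Bri07,Mac07};
\item K3 surfaces of Picard rank one \cite{BB17};
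\item the projective plane \cite{Li17};
\item ruled surfaces over curves of positive genus \cite{DV26}.
\end{itemize}

\subsection{Global dimension functions}
Following Ikeda and Qiu \cite{IQ23,Qiu23}, put
\[
\gldim\sigma\coloneqq\sup\{\phi'-\phi \mid \Hom(\cP(\phi),\cP(\phi'))\neq0\},
\qquad \gd\D\coloneqq\inf_\sigma\gldim\sigma .
\]
Qiu proposed to contract $\Stab(\D)$ by decreasing this function. For a smooth projective variety $X$ one has $\gldim\geq\dim X$ by Kikuta, Ouchi and Takahashi \cite{KOT21}. Wu and Zhang \cite{WZ26} show that the bound is sharp, and that it is attained if $X$ is Fano. These results do not address the topology of the sublevel sets.

\subsection{The projective plane case}
Fan, Li, Liu and Qiu carried out Qiu's proposal for $\PP^2$ in \cite[Theorem 1.1]{FLLQ}. Our purpose is to prove their theorem in a simpler way. Write $\Stag$ for the set of \emph{geometric} stability conditions, those for which the skyscraper sheaves $\cO_p$ are stable of one phase, and $\Stap$ for the component containing it.

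\begin{theorem}[Corollary~\ref{cor:range}, Theorems~\ref{thm:flow} and~\ref{thm:min}]\label{thm:main}
Let $\D=\D^b(\Coh\PP^2)$, and regard $\gldim$ as a function on $\Stap$.
\begin{itemize}
\item We have $\gd\D=2$, and the range of $\gldim$ is $[2,\infty)$.
\item The locus $\gldim^{-1}(2)$ is a strong deformation retract of $\gldim^{-1}[2,x)$ for $2<x\leq\infty$, and of $\gldim^{-1}[2,x]$ for $2\leq x<\infty$.
\item The locus $\gldim^{-1}(2)$ is a contractible subset of $\overline{\Stag}$.
\end{itemize}
\end{theorem}

The proof has three main steps.
\begin{itemize}
\item[(i)] Up to the $\glt$-action, a geometric stability condition is a point $P$ of a plane region. If the segment from $P$ to its twist by $\cO(3)$ stays in this region, then $\gldim=2$ (Proposition~\ref{prop:segment}).
\item[(ii)] Near an exceptional triple, a morphism between stable objects that raises the phase by more than $2$ must start at the first bundle or end at the last one. Otherwise one slides a single central charge, keeping a torsion pair fixed, and contradicts (i). This is Lemma~\ref{lem:slide}, the main new point.
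\item[(iii)] By (ii), rotating the central charges of these two bundles lowers $\gldim$ linearly. By (ii) again, the resulting path does not depend on the triple (Theorem~\ref{thm:flow}).
\end{itemize}

\subsection{Earlier proofs}
Like \cite{FLLQ}, we start from the list of the points of $\Stap$, due to Macr\`i \cite{Mac07} and Li \cite{Li17}. What we quote is stated in Section~\ref{sec:pre} and Theorem~\ref{thm:Li}, and none of it involves $\gldim$. We use no result of \cite{FLLQ}. We also avoid Li's cell decomposition, on which \cite{FLLQ} relies, and Li's contractibility theorem, which follows from Theorem~\ref{thm:main}.

In \cite{FLLQ} the upper bounds for $\gldim$ come from three separate case analyses of intersecting walls (Propositions 3.4, 5.2 and 5.8 there). They are combined with the stability of twisted exceptional bundles and with a resolution of a mutated bundle. Steps (i) and (ii) take the place of all this.

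Several ideas are borrowed. Comparing a stability condition with its twist along straight lines goes back to Bayer and to Li and Zhao \cite{LZ19}. Above the Bogomolov parabola, the conclusion of (i) is \cite[Proposition 3.4]{FLLQ}; see also Mozgovoy \cite[Theorem 7.2]{Moz22} and Li \cite{Li25}. From \cite{Li25} we take the language of t-structures attached to lines. The use of the quiver heart to restrict $\mathrm{Ext}^2$ is from \cite{FLLQ}, and both \cite{Li17} and \cite{FLLQ} contract by moving the phases of exceptional bundles, one type of cell at a time.

%=========================================================
\section{Preliminaries}\label{sec:pre}
%=========================================================
\subsection{The category}
We work over $\CC$. Serre duality on $\D=\D^b(\Coh\PP^2)$ reads
\[
\Hom(F,G[2])\cong\Hom(G(3),F)^*.
\]
An \emph{exceptional triple} is a full strong exceptional collection $\cE=\{E_1,E_2,E_3\}$ of vector bundles. We need three classical facts \cite{DLP85,GR87,KuO95}.
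\begin{itemize}
\item[(E1)] Each exceptional bundle begins some triple and ends some triple.
\item[(E2)] Extend a triple by $E_{i+3}=E_i(3)$ for $i\in\ZZ$. Then any three consecutive bundles form a triple.
\item[(E3)] If $E'$, $E$ are exceptional bundles with $\Hom^\bullet(E,E')=0$, then $\Hom^\bullet(E',E)$ is nonzero and concentrated in degree $0$, and $E'$ has smaller slope than $E$.
\end{itemize}

\subsection{An affine plane}
An object of nonzero rank defines the point $(s,q)=(\ch_1/\ch_0,\ch_2/\ch_0)$ of $\RR^2$, which we denote by the same letter. The $q$-axis points upward. Tensoring with $\cO(k)$ induces the affine map
\[
P=(s,q)\longmapsto P(k)=(s+k,\;q+ks+\tfrac12k^2).
\]
It preserves $\delta(P)\coloneqq\frac12s^2-q$, a function that is strictly convex on every non-vertical line. The segment $[P,P(3)]$ has slope $s+\frac32$, and at its point of abscissa $s+u$ we have
\begin{equation}\label{eq:h}
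\delta=\delta(P)-h(u),\qquad h(u)\coloneqq\tfrac12u(3-u).
\end{equation}

Let $E$ be an exceptional bundle of rank $r$, so that $\delta(E)=\frac12-\frac1{2r^2}$. Define $w_E\in(0,\frac32)$ by $\delta(E)+h(w_E)=\frac12$. Let $e^l$ and $e^r$ be the points of the parabola $\delta=\frac12$ with abscissas $s(E)-w_E$ and $s(E)+w_E$, and let $E^+\coloneqq E-(0,r^{-2})$. We call the open triangles $EE^+e^l$ and $EE^+e^r$ the left and right \emph{wings} of $E$. Their lower edges $[E^+,e^l]$ and $[E^+,e^r]$ lie on the lines $\chi(E,-)=0$ and $\chi(-,E)=0$, and $\delta\geq\frac12$ on these edges.

The open arcs from $e^l$ to $e^r$ of the parabola $\delta=\frac12$ are pairwise disjoint. Replacing each of them by the two lower edges gives the Le Potier curve. The region $\GLP$ consists of the points strictly above this curve that lie on no segment $[E,E^+]$; see \cite{DLP85} and \cite[Section 1.1]{Li17}. It is open, invariant under twists, and closed under moving upward. The definition and the convexity of $\delta$ give:
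\begin{itemize}
\item[(G1)] a point with $\delta<\frac12$ belongs to $\GLP$ unless it lies on some $[E,E^+]$;
\item[(G2)] a point of $\GLP$ with $\delta\geq\frac12$ lies in a wing.
\end{itemize}

\subsection{Stability conditions}
Each $P=(s,q)\in\GLP$ gives a geometric stability condition $\sigma_P=(Z_P,\cP_P)$ with
\[
Z_P=-(\ch_2-q\,\ch_0)+i(\ch_1-s\,\ch_0).
\]
Its heart $\cP_P(0,1]$ is the tilt $\langle\Coh_{\leq s}[1],\Coh_{>s}\rangle$ of $\Coh\PP^2$ at slope $s$. The set $\Stag$ is open, and acting on the $\sigma_P$ gives a homeomorphism
\begin{equation}\label{eq:geo}
\GLP\times\glt\cong\Stag ;
\end{equation}
see \cite[Propositions 1.10, 1.12 and Corollary 1.15]{Li17}, which follow \cite{Bri08,BM11}.

Let $\phi^+$ and $\phi^-$ denote the largest and smallest Harder--Narasimhan phases. Passing to the factors of $F$ and $G$ shows that
\begin{equation}\label{eq:HN}
\Hom(F,G)\neq0\quad\Longrightarrow\quad\phi^-(G)-\phi^+(F)\leq\gldim\sigma .
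\end{equation}
Hence $\gldim$ is $2$-Lipschitz for the distance between slicings. Passing to Jordan--H\"older factors shows that it can be computed on stable objects. The condition $\gldim=2$ is $\glt$-invariant, because this group relabels phases by increasing bijections that commute with $\phi\mapsto\phi+1$.

\subsection{Skyscraper sheaves}
The inequality in the next lemma is a case of \cite{KOT21}. The proof uses anticanonical sections much as Kawatani and Okawa \cite{KaO15} use canonical ones for semiorthogonal decompositions.

\begin{lemma}\label{lem:point}
Every $\sigma\in\Stab(\D)$ has $\gldim\sigma\geq2$. If equality holds, then every $\cO_p$ is $\sigma$-semistable.
\end{lemma}
\begin{proof}
Since $\Hom(\cO_p,\cO_p[2])\neq0$, it is enough to show that $\gldim\sigma\leq2$ makes $\cO_p$ semistable. Suppose instead that there is a triangle $A\xrightarrow{\alpha}\cO_p\to B$ with $A,B\neq0$ and $\phi^-(A)>\phi^+(B)$. Then $\Hom(A,B[k])=0$ for $k\leq0$, and $\Hom(A,B(-3))\cong\Hom(B,A[2])^*=0$ by \eqref{eq:HN}.

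Let $f$ be a cubic form with $f(p)\neq0$. The map $f^{-1}\alpha\colon A\to\cO_p(-3)$ lifts to $\beta\colon A\to A(-3)$. Then $\alpha\circ(f\beta-\mathrm{id})=0$, and $\Hom(A,B[-1])=0$ gives $f\beta=\mathrm{id}$. So multiplication by $f$ is surjective on the cohomology sheaves of $A$, whose support therefore misses $\{f=0\}$. Varying $f$, we see that $A$ is supported at $p$. Hence so is $B$.

Let $m$ be the top cohomological degree of $A$, and $n$ the bottom one of $B$. A nonzero composite $\mathcal H^m(A)\to\cO_p\to\mathcal H^n(B)$ gives a nonzero map $A\to B[n-m]$, so $m<n$. The long exact sequence now shows that $\cO_p$ has cohomology in both degrees $m$ and $n$, which is absurd.
\end{proof}

%=========================================================
\section{Geometric stability conditions outside the wings}
%=========================================================
For $P\in\GLP$ and $a\in\RR$, put
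\[
\cT(P,a)\coloneqq\cP_P(>\theta),\qquad\text{where }\theta\in(0,1)\text{ and }a=-\cot\pi\theta .
\]
This subcategory shrinks as $a$ grows. Tensoring with $\cO(3)$ carries the heart of $\sigma_P$ to that of $\sigma_{P(3)}$ and adds $3$ to the slope $-\re Z/\im Z$. Therefore
\begin{equation}\label{eq:twist}
\cT(P,a)\otimes\cO(3)=\cT(P(3),a+3).
\end{equation}
We use Bertram's nested wall theorem in the following form (compare \cite{Li25}).

\begin{lemma}\label{lem:line}
If $[P,Q]\subset\GLP$ is a segment of slope $a$, then $\cT(P,a)=\cT(Q,a)$.
\end{lemma}
\begin{proof}
The linear form
\[
\ell\coloneqq\im(e^{-i\pi\theta}Z_P)=\sin\pi\theta\cdot\bigl(\ch_2-a\,\ch_1-(q-as)\,\ch_0\bigr)
\]
is the same at all points of the segment. After subdividing, we may assume that $\cP_P$ and $\cP_Q$ have distance less than $1$. Given $X\in\cP_P(>\theta)$, form the triangle $X'\to X\to X''$ with $X'\in\cP_Q(>\theta)$ and $X''\in\cP_Q(\leq\theta)$. Both $X$ and $X'[1]$ lie in $\cP_P(>\theta)$, hence so does $X''$. Thus $X''\in\cP_P(\theta,\theta+1)\cap\cP_Q(\theta-1,\theta]$. If $X''$ were nonzero, we would get both $\ell(X'')>0$ and $\ell(X'')\leq0$. So $X\in\cT(Q,a)$, and we conclude by symmetry.
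\end{proof}

Consider the open set
\[
\Geo_0\coloneqq\{P \mid [P,P(3)]\subset\GLP\}.
\]

\begin{proposition}\label{prop:segment}
If $P\in\Geo_0$, then $\gldim\sigma_P=2$.
\end{proposition}
\begin{proof}
Let $U$ be the region on and above the broken line through the points $P(3k)$, $k\in\ZZ$. It is convex, it lies in $\GLP$, and $U(3)=U$. We claim that
\[
\cT(Q,a)\otimes\cO(3)\subset\cT(Q,a)\qquad\text{for all }Q=(s,q)\in U,\ a\in\RR .
\]
By Lemma~\ref{lem:line} we may move $Q$ inside $U$ along the line of slope $a$. If $a>s+\frac32$, the point of this line with abscissa $s+3$ lies above $Q(3)$, hence in $U$. If $a<s-\frac32$, the point with abscissa $s-3$ lies above $Q(-3)$, hence in $U$. So we may assume that $a\leq s+\frac32\leq a+3$. Applying Lemma~\ref{lem:line} to $[Q,Q(3)]$ gives
\[
\cT(Q(3),a+3)\subset\cT(Q(3),s+\tfrac32)=\cT(Q,s+\tfrac32)\subset\cT(Q,a),
\]
which is the claim by \eqref{eq:twist}.

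Now let $F$, $G$ be $\sigma_P$-semistable with $\phi(F)<\phi(G)$. After a common shift, some $\theta\in(0,1)$ lies between their phases. The claim gives $G(3)\in\cP_P(>\theta)$, so $\Hom(F,G[2])\cong\Hom(G(3),F)^*=0$. Thus $\gldim\sigma_P\leq2$, and Lemma~\ref{lem:point} gives equality.
\end{proof}

\begin{lemma}\label{lem:wing}
Every point $P\in\GLP\setminus\Geo_0$ lies in a wing.
\end{lemma}
\begin{proof}
By (G2) we may assume $\delta(P)<\frac12$. By \eqref{eq:h} and (G1), the segment $[P,P(3)]$ meets some $[E,E^+]$, and then
\[
\delta(E)+h(u)\leq\delta(P)<\tfrac12=\delta(E)+h(w_E),\qquad u=|s(E)-s(P)|\in(0,3).
\]
If $u>\frac32$, replace $E$ by $E(-3)$; this changes $u$ to $3-u$ and preserves the inequalities. As $h$ increases on $[0,\frac32]$, we get $0<u<w_E$. Take the wing of $E$ on the side of $P$. On its upper edge, $\delta$ is a strictly convex function of the horizontal distance from $E$, and it agrees with the concave function $\delta(E)+h$ at both ends. So $P$ is strictly below the upper edge. It is strictly above the lower edge, where $\delta\geq\frac12$.
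\end{proof}

%=========================================================
\section{Algebraic stability conditions}
%=========================================================
\subsection{Review}
Given an exceptional triple $\cE$, put
\[
S_1\coloneqq E_1[2],\qquad S_2\coloneqq E_2[1],\qquad S_3\coloneqq E_3 .
\]
We state the results of Macr\`i and Li in terms of the phases $\psi_i$ of the $S_i$. The phase of $E_i$, used in the references, is $\psi_i+i-3$.

\begin{theorem}[{\cite[Section 3]{Mac07}, \cite[Proposition 2.5 and Theorem 0.1]{Li17}}]\label{thm:Li}\leavevmode
\begin{enumerate}
\item Let $m_1,m_2,m_3>0$, and let $\psi_1,\psi_2,\psi_3\in\RR$ satisfy $\psi_i<\psi_j+1$ for $i<j$. Exactly one stability condition makes each $S_i$ stable of phase $\psi_i$ with $Z(S_i)=m_ie^{i\pi\psi_i}$. These stability conditions form an open set $\Theta_\cE$ with coordinates $(m_i,\psi_i)$.
\item The open triangle $E_1E_2E_3$, the right wing of $E_1$ and the left wing of $E_3$ lie in $\GLP$, and $\sigma_P\in\Theta_\cE$ for all their points $P$. The $\glt$-orbits of the $\sigma_P$ with $P$ in the triangle make up the subset $\{\psi_3<\psi_2<\psi_1\}$ of $\Theta_\cE$.
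\item $\Stap=\Stag\cup\bigcup_\cE\Theta_\cE$.
\end{enumerate}
\end{theorem}

Let $N\coloneqq\{\sigma_P\mid P\in\Geo_0\}\cdot\glt$. By Theorem~\ref{thm:Li}, Lemma~\ref{lem:wing} and (E1), we have an open cover
\begin{equation}\label{eq:cover}
\Stap=N\cup\bigcup\nolimits_\cE\Theta_\cE ,
\end{equation}
and $\gldim=2$ on $N$ by Proposition~\ref{prop:segment}. We divide each $\Theta_\cE$ into four parts:
\begin{align*}
\Theta^{\triangledown}_\cE&\coloneqq\{\psi_2<\psi_1,\ \psi_3<\psi_2\}, &
\Theta^{\mathrm L}_\cE&\coloneqq\{\psi_2<\psi_1,\ \psi_2\leq\psi_3\},\\
\Theta^{\mathrm R}_\cE&\coloneqq\{\psi_1\leq\psi_2,\ \psi_3<\psi_2\}, &
\Theta^{\mathrm{Pure}}_\cE&\coloneqq\{\psi_1\leq\psi_2,\ \psi_2\leq\psi_3\}.
\end{align*}

\subsection{Hearts associated to an exceptional triple}\label{sec:hearts}
Apart from scalars, the only nonzero morphisms between shifts of the $S_i$ are the shifts of maps
\begin{equation}\label{eq:ext}
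S_1\to S_2[1],\qquad S_2\to S_3[1],\qquad S_1\to S_3[2].
\end{equation}
So the extension closure $\cA$ of the $S_i$ is a heart of finite length with simple objects $S_1,S_2,S_3$ \cite[Lemma 3.14]{Mac07}. By \eqref{eq:ext}, the composition factor of largest index of a nonzero $X\in\cA$ is a subobject of $X$. Let $\cK\subset\cA$ be the extension closure of $S_1$ and $S_2$.

Let $\sigma\in\Theta_\cE$, let $I$ be a half-open interval of length one, and define $n_i\in\ZZ$ by $\psi_i+n_i\in I$. Suppose that $n_1\geq n_2\geq n_3$. By the same lemma, the $S_i[n_i]$ are the simple objects of a bounded heart. That heart is contained in $\cP(I)$, hence equal to it. By \eqref{eq:ext}, simple objects with different $n_i$ have no extensions. So a stable object of $\cP(I)$ has the form $X[n]$, where $X\in\cA$ involves only those $S_i$ with $n_i=n$. In particular, $\cA=\cP(I)$ whenever $I$ contains all the $\psi_i$.

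%=========================================================
\section{Calculation of the global dimension}
%=========================================================
Put $g\coloneqq\gldim-2\geq0$. This section proves the following.

\begin{proposition}\label{prop:formula}
For every exceptional triple $\cE$,
\[
g=\begin{cases}
0&\text{on }\Theta^\triangledown_\cE,\\
\max\{0,\psi_3-\lambda\}&\text{on }\Theta^{\mathrm L}_\cE,\\
\max\{0,\rho-\psi_1\}&\text{on }\Theta^{\mathrm R}_\cE,\\
\psi_3-\psi_1&\text{on }\Theta^{\mathrm{Pure}}_\cE,
\end{cases}
\]
where $\lambda\in[\psi_2,\psi_1]$ is independent of $\psi_3$, and $\rho\in[\psi_3,\psi_2]$ is independent of $\psi_1$.
\end{proposition}

In \cite[Proposition 5.1]{FLLQ} the numbers $\lambda$ and $\rho$ are identified with phases of mutated bundles. We will not need their values.

\subsection{The triangle}

\begin{lemma}\label{lem:triangle}
We have $\gldim=2$ on $\Theta^\triangledown_\cE$.
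\end{lemma}
\begin{proof}
Extend $\cE$ as in (E2). The points $E_i$ have increasing abscissas. Each $E_{i+2}$ lies above the line $\{\chi(E_{i+2},-)=0\}$, which passes through $E_i$ and $E_{i+1}$. So the region $V$ strictly above the broken line through the $E_i$ is convex, and $V(3)=V$. Every point of $V$ is in or above an open triangle $E_iE_{i+1}E_{i+2}$, so $V\subset\GLP$. Hence $V\subset\Geo_0$. As $V$ contains the open triangle $E_1E_2E_3$, the lemma follows from Proposition~\ref{prop:segment} and Theorem~\ref{thm:Li}(2).
\end{proof}

\subsection{Sliding into the triangle}
Call a pair $(F,G)$ of stable objects \emph{long} if $\Hom(F,G)\neq0$ and $\phi(G)-\phi(F)>2$. Long pairs exist exactly when $g>0$.

\begin{lemma}\label{lem:slide}
If $\sigma\in\Theta^{\mathrm L}_\cE$, every long pair is a shift of a pair $(F,E_3[k])$ with $F\in\cK$. If $\sigma\in\Theta^{\mathrm R}_\cE$, the first member of every long pair is a shift of $E_1$.
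\end{lemma}
\begin{proof}
The duality $R\mathcal Hom(-,\cO)[2]$, with phases negated, reverses long pairs and exchanges $\Theta^{\mathrm R}_\cE$ with $\Theta^{\mathrm L}_{\cE^\vee}$, where $\cE^\vee=\{E_3^\vee,E_2^\vee,E_1^\vee\}$. So let $\sigma\in\Theta^{\mathrm L}_\cE$. We apply Section~\ref{sec:hearts} to $I=[\psi_2,\psi_2+1)$, for which $n_1=n_2=0\geq n_3$.

\smallskip\noindent\textbf{Case 1: $n_3<0$.}
Up to shift, a stable object is $S_3$ or lies in $\cK$. No long pair begins with $S_3$, because $S_3$ is exceptional and $\Hom^\bullet(S_3,\cK)=0$. Shifts of two objects of $\cK$ never form a long pair, because $\cK\subset\cP(I)$ and $\Hom(\cK,\cK[k])=0$ for $k\geq2$. Only the asserted pairs remain.

\smallskip\noindent\textbf{Case 2: $n_3=0$.}
Now $\cP(I)=\cA$. Up to shift, a long pair is $(F,G[k])$ with $F,G\in\cA$ and $k\geq2$. By \eqref{eq:ext} we have $k=2$, so $\phi(F)<\phi(G)$, and $S_3$ occurs in $G$, so $S_3\subset G$. If $G=S_3$, then $\phi(F)<\psi_3$. Hence $S_3$ is not a subobject of $F$, and $F\in\cK$ as required.

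Suppose that $G\neq S_3$. Stability gives $\phi(G)>\psi_3\geq\psi_2$, and so $\phi(G)\leq\max_i\psi_i=\psi_1$. Choose $\theta$ with
\[
\max\{\psi_3,\phi(F)\}<\theta<\phi(G),
\]
and put $\ell\coloneqq\im(e^{-i\pi\theta}Z)$. In $\cA$, the form $\ell$ is negative on the nonzero subobjects of $F$ and positive on the nonzero quotients of $G$.

Choose $\psi_3'\in(\psi_1-1,\psi_2)$. Both $\psi_3$ and $\psi_3'$ lie in $(\theta-1,\theta)$. We can therefore slide $Z(S_3)$ parallel to the line $\RR e^{i\pi\theta}$ until its phase is $\psi_3'$, keeping $Z(S_1)$ and $Z(S_2)$ fixed. This gives $\tau\in\Theta^\triangledown_\cE$ with the same heart $\cA$, the same form $\ell$, and all three phases still in $(\theta-1,\theta+1)$. Hence $\phi^+_\tau(F)<\theta<\phi^-_\tau(G)$. Since $\Hom(F,G[2])\neq0$, we get $\gldim\tau>2$ from \eqref{eq:HN}. This contradicts Lemma~\ref{lem:triangle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
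The first case is Lemma~\ref{lem:triangle}. On $\Theta^{\mathrm L}_\cE$, put
\begin{equation}\label{eq:lambda}
\lambda\coloneqq\inf\{\phi(F)\mid F\in\cK\text{ stable},\ \Hom(F,E_3[2])\neq0\}.
\end{equation}
The object $S_1$ qualifies, so $\lambda\in[\psi_2,\psi_1]$. As $\cK$ is a Serre subcategory of the heart $\cP[\psi_2,\psi_2+1)$, its stable objects and their phases are independent of $\psi_3$. Hence so is $\lambda$. In Lemma~\ref{lem:slide} we have $k\in\{1,2\}$ by \eqref{eq:ext}. A pair with $k=1$ has phase difference at most $\psi_3+1-\psi_2<\psi_3+2-\lambda$. This proves the second case, and the third is dual to it.

On $\Theta^{\mathrm{Pure}}_\cE$, apply Section~\ref{sec:hearts} to $I=(\psi_3-1,\psi_3]$. In a stable object $X[n]$, the factor of largest index is a subobject, and it has the largest phase among the factors. So $X$ is simple, and the only stable objects are the shifts of the $E_i$ (this is also \cite[Lemma 2.4]{Li17}). Therefore $\gldim=\phi(E_3)-\phi(E_1)=2+\psi_3-\psi_1$.
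\end{proof}

\begin{corollary}\label{cor:range}
The range of $\gldim$ on $\Stap$ is $[2,\infty)$, and $\gd\D=2$.
\end{corollary}
\begin{proof}
The function is finite by \eqref{eq:cover} and Proposition~\ref{prop:formula}. It takes every value in $[2,\infty)$ on $\Theta^{\mathrm{Pure}}_\cE$, and it is at least $2$ on all of $\Stab(\D)$ by Lemma~\ref{lem:point}.
\end{proof}

%=========================================================
\section{Contractibility along the global dimension}
%=========================================================
\begin{theorem}\label{thm:flow}
There is a homotopy $H_t\colon\Stap\to\Stap$, $t\in[0,1]$, which starts at the identity, fixes $\gldim^{-1}(2)$ pointwise, and satisfies
\begin{equation}\label{eq:linear}
g(H_t\sigma)=(1-t)\,g(\sigma).
\end{equation}
In particular, it restricts to a strong deformation retraction of every nonempty sublevel set of $\gldim$ onto $\gldim^{-1}(2)$.
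\end{theorem}
\begin{proof}
\textbf{Step 1: the homotopy on $\Theta_\cE$.}
Put $a\coloneqq\max\{0,\psi_2-\psi_1\}$ and $b\coloneqq\max\{0,\psi_3-\psi_2\}$. Let $H^\cE_t$ fix the $m_i$ and act on the phases by
\[
(\psi_1,\psi_2,\psi_3)\longmapsto\bigl(\psi_1+t\min\{g,a\},\ \psi_2,\ \psi_3-t\min\{g,b\}\bigr).
\]
This is continuous and fixes the points with $g=0$, in particular all of $\Theta^\triangledown_\cE$. Proposition~\ref{prop:formula} describes it on the other three parts:
\begin{itemize}
\item on $\Theta^{\mathrm L}_\cE$ we have $a=0$ and $g\leq b$, and $\psi_3$ decreases by $tg$;
\item on $\Theta^{\mathrm R}_\cE$ we have $b=0$ and $g\leq a$, and $\psi_1$ increases by $tg$;
\item on $\Theta^{\mathrm{Pure}}_\cE$ we have $g=a+b$, and both $a$ and $b$ are multiplied by $1-t$.
\end{itemize}
So $H_t^\cE$ preserves each part, and \eqref{eq:linear} holds by the same proposition.

\smallskip\noindent\textbf{Step 2: independence of the triple.}
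Let $H_t$ be the identity on $N$, where $g=0$. In view of the open cover \eqref{eq:cover}, it remains to show that $H^\cE_t\sigma=H^{\cE'}_t\sigma$ for $\sigma\in\Theta_\cE\cap\Theta_{\cE'}$ with $g(\sigma)>0$. Up to duality and exchanging the two triples, there are three cases.

If $\sigma\in\Theta^{\mathrm{Pure}}_\cE$, the only stable bundles are the $E_i$, so $\cE'=\cE$.

If $\sigma\in\Theta^{\mathrm L}_\cE\cap\Theta^{\mathrm L}_{\cE'}$, then Lemma~\ref{lem:slide}, applied to any long pair, gives $E_3=E_3'$. Both paths multiply $Z(E_3)$ by $e^{-i\pi tg(\sigma)}$ and fix $Z$ on $E_3^\perp=\langle E_1,E_2\rangle=\langle E'_1,E'_2\rangle$. So they start at $\sigma$ and lift the same path of central charges. They coincide, since $\Stab(\D)$ is Hausdorff and $\sigma\mapsto Z$ is a local homeomorphism.

Finally, we show that $\sigma\in\Theta^{\mathrm L}_\cE\cap\Theta^{\mathrm R}_{\cE'}$ is impossible. Here $\lambda<\psi_3$. Any $F$ in \eqref{eq:lambda} with $\phi(F)<\psi_3$ begins a long pair, so it is a shift of $E_1'$ by Lemma~\ref{lem:slide}. As $F\in E_3^\perp$, (E3) forces $F=E_1'[2]$. Thus $E_1'[2]\in\cK$ is stable of phase $\lambda$. At $\tau\coloneqq H_1^\cE\sigma\in\Theta^{\mathrm L}_\cE$, both $E_3$ and $E_1'[2]$ are then stable of phase $\lambda$. Since $\gldim\tau=2$, the sheaf $\cO_p$ is $\tau$-semistable by Lemma~\ref{lem:point}. There are nonzero maps $E_3\to\cO_p$ and $\cO_p\to E_1'[2]$, so its phase is $\lambda$ too. These three objects span $K(\D)_\RR$, because $E_1'$ and $E_3$ have different slopes. So $Z_\tau$ takes values in a real line, contradicting $0<\psi_1-\psi_2<1$.
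\end{proof}

\begin{theorem}\label{thm:min}
The locus $\gldim^{-1}(2)$ lies in $\overline{\Stag}$ and is contractible.
\end{theorem}
\begin{proof}
Let $\Sigma\subset\Stap$ be the set where all $\cO_p$ are semistable. It contains $\gldim^{-1}(2)$ by Lemma~\ref{lem:point}, and $H_1$ retracts it onto this locus. A retract of a contractible space is contractible. So it is enough to show that $\Sigma$ is contractible and lies in $\overline{\Stag}$.

We claim that $\Sigma$ is a topological manifold with boundary whose interior is $\Stag$. As $\Stag$ is open, by Theorem~\ref{thm:Li}(3) we only need to look near a point $\sigma\in\Sigma\cap\Theta_\cE$. The nonzero maps $S_3\to\cO_p$ and $\cO_p\to S_1$ give $\psi_3\leq\phi(\cO_p)\leq\psi_1$. With the inequalities defining $\Theta_\cE$, this puts $\sigma$ in the open set
\[
\Theta^\circ\coloneqq\{|\psi_i-\psi_j|<1\text{ for all }i,j\}\subset\Theta_\cE .
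\]
At each point of $\Theta^\circ$ we have $\cA=\cP(I)$ for an interval $I$ containing the $\psi_i$. In particular $\cO_p\in\cA$.

Let $\Gamma$ be the set of classes of nonzero proper subobjects of the sheaves $\cO_p$ in $\cA$. It is finite, since all $\cO_p$ have the same composition factors. Put $W\coloneqq Z/Z(\cO_p)$. Inside $\Theta^\circ$, the set $\Sigma$ is given by
\[
\im W(\gamma)\leq0\qquad\text{for all }\gamma\in\Gamma,
\]
and $\Stag$ is given by the strict inequalities. The strict system has a solution, because $\Theta^\triangledown_\cE\subset\Theta^\circ\cap\Stag$. So in the local coordinates $(Z(\cO_p),W)$, the set $\Sigma$ is a convex polyhedron with nonempty interior, and $\Stag$ is that interior. This proves the claim.

It follows that $\Sigma\subset\overline{\Stag}$. The boundary of a metrizable manifold has a collar \cite{Bro62}, so $\Sigma$ is homotopy equivalent to its interior $\Stag$. The latter is contractible by \eqref{eq:geo}: the group $\glt$ is contractible, and moving upward deformation retracts $\GLP$ onto the convex set $\{\delta\leq-1\}$.
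\end{proof}

%=========================================================
\begin{thebibliography}{KOT21}

\bibitem[BB17]{BB17}
A.~Bayer and T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. \textbf{166} (2017).

\bibitem[BM11]{BM11}
A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011).

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Bri08]{Bri08}
T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[Bro62]{Bro62}
M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962).

\bibitem[DLP85]{DLP85}
J.-M.~Dr\'ezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985).

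\bibitem[DV26]{DV26}
U.~Dutta and N.~Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem[FLLQ]{FLLQ}
Y.-W.~Fan, C.~Li, W.~Liu and Y.~Qiu, \emph{Contractibility of space of stability conditions on the projective plane via global dimension function}, arXiv:2001.11984.

\bibitem[GR87]{GR87}
A.~L.~Gorodentsev and A.~N.~Rudakov, \emph{Exceptional vector bundles on projective spaces}, Duke Math. J. \textbf{54} (1987).

\bibitem[IQ23]{IQ23}
A.~Ikeda and Y.~Qiu, \emph{$q$-Stability conditions on Calabi--Yau-$\mathbb X$ categories}, Compos. Math. \textbf{159} (2023).

\bibitem[KaO15]{KaO15}
K.~Kawatani and S.~Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem[KOT21]{KOT21}
K.~Kikuta, G.~Ouchi and A.~Takahashi, \emph{Serre dimension and stability conditions}, Math. Z. \textbf{299} (2021); arXiv:1907.10981.

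\bibitem[KuO95]{KuO95}
S.~A.~Kuleshov and D.~O.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995).

\bibitem[Li17]{Li17}
C.~Li, \emph{The space of stability conditions on the projective plane}, Selecta Math. \textbf{23} (2017); arXiv:1611.02087.

\bibitem[Li25]{Li25}
C.~Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.

\bibitem[LZ19]{LZ19}
C.~Li and X.~Zhao, \emph{Smoothness and Poisson structures of Bridgeland moduli spaces on Poisson surfaces}, Math. Z. \textbf{291} (2019).

\bibitem[Mac07]{Mac07}
E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007); arXiv:0705.3794.

\bibitem[Moz22]{Moz22}
S.~Mozgovoy, \emph{Wall-crossing structures on surfaces}, arXiv:2201.08797.

\bibitem[Oka06]{Oka06}
S.~Okada, \emph{Stability manifold of $\PP^1$}, J. Algebraic Geom. \textbf{15} (2006).

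\bibitem[Qiu23]{Qiu23}
Y.~Qiu, \emph{Global dimension function on stability conditions and Gepner equations}, Math. Z. \textbf{303} (2023); arXiv:1807.00010.

\bibitem[WZ26]{WZ26}
D.~Wu and N.~Zhang, \emph{The global dimension function on stability manifolds}, arXiv:2608.28187.

\end{thebibliography}
\end{document}
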